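\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\CC{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\C{\mathscr C}\def\B{\mathscr B}\def\F{\mathscr F}
\def\d{\mathrm d}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}
\def\vv{\varepsilon}\def\si{\sigma}\def\nn{\nabla}
\def\Re{\operatorname{Re}}\def\Rank{\operatorname{Rank}}\def\Ran{\operatorname{Ran}}

\title{\bf Derivative Formula and Harnack Inequality for Degenerate Functional SDEs:
a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For semilinear functional SDEs with degenerate additive noise and arbitrary linear memory,
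we prove that the derivative formula, the Harnack inequalities and the strong Feller property
hold at large times if and only if the characteristic matrix passes the Hautus test with at
most exponential loss. Whatever the memory, this is the case for almost every instantaneous
coefficient, even with one Brownian motion. For a Baire generic memory kernel it is not the
case, although every mode is controllable. Almost every non-linear memory term acting outside
the range of the noise makes all transition probabilities mutually singular.
\end{abstract}

\section{Introduction}

Bismut type derivative formulas and the dimension-free Harnack inequality of \cite{W97} measure
how fast a Markov process forgets its initial state. For functional SDEs they are usually derived
from the coupling by change of measure of \cite{ATW}. This was done in \cite{ES} for
non-degenerate noise. Building on \cite{GW,WZ}, Bao, Wang and Yuan \cite{BWY} treated degenerate
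systems whose memory acts only on the components that carry noise. Memory in the noise
coefficient can destroy these properties \cite{S05}, and one then works with asymptotic
substitutes \cite{HMS,BWY19,KS}.

We consider additive noise and let the memory act on the components \emph{without} noise as well.
The degenerate part of the system is then infinite-dimensional, and finitely many Brownian motions
have to regularize all of it. We determine exactly when they do so for linear memory of any form,
and we show that they almost never do so for non-linear memory.

Let $r_0>0$ and $\C=C([-r_0,0];\R^n)$, with the uniform norm $\|\cdot\|_\infty$. The segment of a
path $X$ at time $t$ is $X_t(\theta)=X(t+\theta)$, $\theta\in[-r_0,0]$. Consider
\begin{equation}\label{E1}
\d X(t)=\{LX_t+\si b(X_t)\}\,\d t+\si\,\d B(t),\qquad
L\xi:=\int_{[0,r_0]}\eta(\d s)\,\xi(-s).
\end{equation}
Here $B$ is a $d$-dimensional Brownian motion, $\si$ is an $n\times d$ matrix of any rank, $\eta$
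is an $n\times n$ matrix of finite signed measures, and $b:\C\to\R^d$ is Lipschitz with constant
$K$. Thus $L$ is an arbitrary bounded linear map from $\C$ to $\R^n$. We write $P_t(\xi,\cdot)$ for
the law of $X_t$ given $X_0=\xi$, and $P_tf(\xi)=\E^\xi f(X_t)$ for bounded measurable $f$, that is,
for $f\in\B_b(\C)$.

For $z\in\CC$ put $z^-=\max\{-\Re z,0\}$ and
\[
\Delta(z)=zI-\int_{[0,r_0]}\e^{-zs}\eta(\d s),\qquad
\lambda(z)=\min_{v\in\CC^n,\,|v|=1}\big(|v^*\Delta(z)|^2+|v^*\si|^2\big)^{1/2}.
\]
The Hautus rank condition, also called spectral controllability, is
\begin{equation}\label{RR}
\Rank[\Delta(z),\si]=n,\qquad z\in\CC .
\end{equation}
It says that $\lambda$ has no zero. What matters is how small $\lambda$ can be, so we define
\begin{equation}\label{GG}
\gamma:=\inf\Big\{a\ge0:\ \inf_{z\in\CC}\e^{az^-}\lambda(z)>0\Big\}\in[0,\infty],
\qquad \inf\emptyset:=\infty .
\end{equation}
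The systems of \cite{BWY} correspond to a measure $\eta$ concentrated at $0$. In that case
\eqref{RR} is Kalman's condition and it implies $\gamma=0$.

\begin{thm}\label{T1}
There is a threshold $T_*$, independent of $b$, which satisfies
\begin{equation}\label{TT}
\max\{r_0,\gamma\}\le T_*\le 3n\gamma+(5n+4)r_0
\end{equation}
and has the following properties. In particular, $T_*<\infty$ if and only if $\gamma<\infty$.
\begin{enumerate}
\item[$(1)$] Let $T>T_*$. Then $P_T$ is strong Feller and the measures $P_T(\xi,\cdot)$,
$\xi\in\C$, are equivalent. There is a bounded linear map $h\mapsto u$ from $\C$ to
$L^2([0,T];\R^d)$ such that the solution of
\begin{equation}\label{CT}
\Theta'(t)=L\Theta_t+\si u(t),\qquad\Theta_0=h,
\end{equation}
satisfies $\Theta_T=0$. If $b$ is G\^ateaux differentiable, then for $\xi,h\in\C$ and
$f\in\B_b(\C)$,
\begin{equation}\label{Bis}
\nn_hP_Tf(\xi)=\E^\xi\bigg\{f(X_T)\int_0^T\big\<(\nn_{\Theta_t}b)(X_t)-u(t),\d B(t)\big\>\bigg\}.
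\end{equation}
\item[$(2)$] Let $T<T_*$. Then $P_T$ is not strong Feller. For every $h$ outside a meagre linear
subspace of $\C$ and every $\xi\in\C$, the measures $P_T(\xi+h,\cdot)$ and $P_T(\xi,\cdot)$ are
mutually singular. If $\gamma=\infty$, one subspace serves for all $T$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C2}
For every $T>T_*$ there is a constant $C$ such that, for all $t\ge T$, $\xi,h\in\C$, $p>1$ and
$f\in\B_b(\C)$ with $\inf f>0$,
\begin{align}
(P_tf)^p(\xi+h)&\le P_tf^p(\xi)\exp\bigg[\frac{Cp\|h\|_\infty^2}{2(p-1)}\bigg],\label{H}\\
P_t\log f(\xi+h)&\le\log P_tf(\xi)+\frac C2\|h\|_\infty^2.\label{LH}
\end{align}
If $b$ is G\^ateaux differentiable, then also
\begin{equation}\label{EG}
|\nn_hP_tf|^2\le 2C\|h\|_\infty^2\,(P_tf)\,\big\{P_t(f\log f)-(P_tf)\log P_tf\big\}.
\end{equation}
For $t<T_*$, each of these inequalities fails for every finite $C$.
\end{cor}

\begin{cor}\label{C3}
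Suppose that $P_tV\le c_1\e^{-c_2t}V+c_3$ for all $t\ge0$, where $c_1,c_2,c_3>0$ and
$V:\C\to[0,\infty)$ is measurable with bounded sublevel sets. Then $P_t(\xi,\cdot)$ converges in
total variation to the same probability measure for all $\xi\in\C$ if and only if $\gamma<\infty$.
In that case the convergence is exponentially fast.
\end{cor}

For finitely many point delays, $\gamma<\infty$ is equivalent to \eqref{RR}; see Theorem \ref{T6}.
In general it behaves like a Diophantine condition: it is typical in measure and exceptional in
category.

\begin{thm}\label{T4}
\begin{enumerate}
\item[$(1)$] There is a constant $c_n$, depending only on $n$, with the following property. For every
$\eta$ and every $\si\ne0$, the measure $\eta+A\delta_0$ has $\gamma\le c_nr_0$ for Lebesgue almost
every $A\in\R^{n\times n}$.
\item[$(2)$] Let $0<\Rank\si<n$. For all $(A,k)$ in a residual subset of
$\R^{n\times n}\times L^1([0,r_0];\R^{n\times n})$, the measure $A\delta_0+k(s)\d s$ satisfies
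\eqref{RR} and has $\gamma=\infty$.
\end{enumerate}
\end{thm}

So for any linear memory, a single Brownian motion gives \eqref{Bis}--\eqref{EG} at large times
for almost every $A$. The threshold is not determined by the length of the memory: in Section 4 we
give planar systems with $r_0=1$ in which $T_*$ is any prescribed element of $[4,\infty]$.

In \eqref{E1} the non-linear term lies in the range of $\si$. Our last main result shows that this
range cannot be enlarged in any direction. Let $\mathscr P$ be the $4n$-dimensional real space
spanned by $\cos ks$ and $\sin ks$, $1\le k\le2n$.

\begin{thm}\label{T5}
Let $e\in\Ran\si$ be a unit vector, let $w\in\R^n\setminus\Ran\si$, and let $F:\R^{2n}\to\R^n$ be
smooth and Lipschitz. For $p=(p_1,\dots,p_n)\in\mathscr P^n$ put
\[
F_p(x,y)=F(x,y)+w\sum_{i=1}^n\tanh(y_i)\,p_i(\<e,x\>).
\]
Then for Lebesgue almost every $p$, the transition probabilities of
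\begin{equation}\label{E2}
\d X(t)=\big\{LX_t+\si b(X_t)+F_p(X(t),X(t-r_0))\big\}\d t+\si\,\d B(t)
\end{equation}
from any two distinct initial segments are mutually singular at every time.
\end{thm}

Let us describe what is borrowed and what is new. For Ornstein--Uhlenbeck semigroups, the link
between null controllability and the strong Feller property or the Harnack inequality is classical
\cite{DZ,ORW}. The passage from a null control to \eqref{Bis}--\eqref{EG} is the coupling argument
of \cite{GW,BWY}. The real question is therefore when \eqref{CT} can be steered to zero. For point
delays this was related to \eqref{RR} in \cite{Col,OP}, and applied to stochastic equations in
\cite[Chapter 10]{DZ}. For distributed delays the sufficiency of \eqref{RR} has remained in
question; see the discussion in \cite{RSB}. Propositions \ref{P1} and \ref{P2} give the exact
criterion for every $\eta$, and Example \ref{X1} shows that \eqref{RR} is not sufficient. To our
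knowledge this criterion and Theorems \ref{T4} and \ref{T5} are new.

Quantitative Hautus tests are known as necessary conditions in parabolic control \cite{ABGT}.
B\'ezout identities are used to study controllability of convolution systems in \cite{Y,VZ}, and our
construction of one follows H\"ormander's $\bar\partial$ method \cite{Hor}. Reading the past from
quadratic variations is an idea of Scheutzow \cite{S05}, who applied it to delayed noise
coefficients. In Theorem \ref{T5} the noise coefficient is constant, and the past is read from
the drift. We do not obtain an exact general formula for $T_*$, and we do not classify the
exceptional drifts in \eqref{E2}.

Section 2 contains the proofs of Theorem \ref{T1} and its corollaries, and Section 3 those of
Theorems \ref{T4} and \ref{T5}. Point delays and the examples are treated in Section 4.

\section{Proofs of Theorem \ref{T1} and Corollaries \ref{C2}, \ref{C3}}

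Write the solution of \eqref{CT} as $\Theta_T=S_Th+R_Tu$, where $S_T:\C\to\C$ and
$R_T:L^2([0,T];\R^d)\to\C$ are bounded linear maps. Let
\[
\C_T=\{h\in\C:\ S_Th\in\Ran R_T\},\qquad T_*=\inf\{T>0:\ \C_T=\C\}.
\]
A solution with $\Theta_T=0$ stays at zero if we put $u=0$ after time $T$. Hence the subspaces
$\C_T$ increase with $T$. Clearly $T_*\ge r_0$.

\begin{lem}\label{L1}
\begin{enumerate}
\item[$(1)$] $P_T(\xi+h,\cdot)$ and $P_T(\xi,\cdot)$ are equivalent if $h\in\C_T$, and mutually
singular otherwise.
\item[$(2)$] If $\C_T\ne\C$, then $\C_T$ is meagre. If $\C_T=\C$, there is a bounded linear map
$h\mapsto u$ with $S_Th+R_Tu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $b=0$ we have $X_T=S_T\xi+G$, where $G$ is a continuous linear image of the Brownian path.
So $G$ is a centred Gaussian element of $\C$ with Cameron--Martin space $\Ran R_T$. A translate of a
Gaussian measure is equivalent to it if the shift lies in the Cameron--Martin space, and singular
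to it otherwise \cite[Section 2.4]{Bog}. This proves the claim for $b=0$. A general $b$ has linear
growth, so by Girsanov's theorem $P_T(\xi,\cdot)$ is equivalent to the corresponding measure for
$b=0$.

(2) The image under $R_T$ of a closed ball is weakly compact, hence closed. So $\C_T$ is a countable
union of closed sets, and these have empty interior if $\C_T\neq\C$. If $\C_T=\C$, let $u$ be the
unique element of $(\ker R_T)^\perp$ with $R_Tu=-S_Th$. The map $h\mapsto u$ is linear and has a
closed graph.
\end{proof}

\begin{prp}\label{P1}
If $\C_T=\C$, then $\gamma\le T$.
\end{prp}

\begin{proof}
Let $e_i$ be a coordinate vector and $h(\theta)=(1+\theta/\vv)^+e_i$. Take $u$ from Lemma
\ref{L1}(2), and extend $u$ and $\Theta$ by zero after time $T$. Since $\|h\|_\infty=1$, their
Laplace transforms over $[0,\infty)$ satisfy $|\hat\Theta(z)|+|\hat u(z)|\le C\e^{Tz^-}$, with $C$
independent of $\vv$. By \eqref{CT},
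\[
\Delta(z)\hat\Theta(z)-\si\hat u(z)
=e_i+\int_{[0,r_0]}\eta(\d s)\int_{-s}^0\e^{-z(\theta+s)}h(\theta)\,\d\theta .
\]
For fixed $z$ the last term tends to $0$ as $\vv\to0$. Multiplying by $v^*$ we obtain
$|v_i|\le C\e^{Tz^-}(|v^*\Delta(z)|+|v^*\si|)$ for all $i$, $v$ and $z$.
\end{proof}

For the converse, let $\|\eta\|$ be the total variation of $\eta$ with respect to the operator norm,
and put
\[
\rho(z)=|z|+\e^{r_0z^-},\qquad\Omega=\big\{z\in\CC:\ |z|\le2(1+\|\eta\|)\e^{r_0z^-}\big\}.
\]
Then $\|\Delta\|+\|\Delta'\|\le C\rho$ on $\CC$, and
\begin{equation}\label{OO}
\begin{split}
&\rho(z)\le C\e^{r_0z^-}\quad\text{for }z\in\Omega,\\
&\rho(z)\le 2|z|\ \text{ and }\ \lambda(z)\ge|z|/2\ge1\quad\text{for }z\notin\Omega .
\end{split}
\end{equation}
Let $M(z)=[\Delta(z),-\si]$, and let $\mathbf f=(f_1,\dots,f_N)$ be the list of its $n\times n$
minors, with $f_1=\det\Delta$. By the Cauchy--Binet formula, $|\mathbf f|$ is the product of the
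singular values of $M$. The smallest of these is $\lambda$, so
\begin{equation}\label{FF}
\lambda^n\le|\mathbf f|\le C\lambda\rho^{n-1},\qquad|\mathbf f|+|\mathbf f'|\le C\rho^n .
\end{equation}

\begin{lem}\label{L2}
Let $a>\gamma$ and $S=3n(a+r_0)$. There are entire matrix functions $\hat P$ and $\hat Q$, of sizes
$n\times n$ and $d\times n$ and real on the real axis, such that
\begin{equation}\label{Bez}
\Delta\hat P-\si\hat Q=I,\qquad\|\hat P(z)\|+\|\hat Q(z)\|\le C(1+|z|)^{2n-1}\e^{Sz^-}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{FF}, $|\mathbf f(z)|\ge C^{-1}\e^{-naz^-}$. The smooth functions
$\varphi_j=\bar f_j/|\mathbf f|^2$ satisfy $\sum_j\varphi_jf_j=1$. Put
$\omega_{jk}=\varphi_j\bar\partial\varphi_k$. Then $|\omega_{jk}|\le2|\mathbf f'|/|\mathbf f|^3$, so
\eqref{OO} and \eqref{FF} give
\[
|\omega_{jk}(z)|\le C|z|^{-2n}\ \text{ off }\Omega,\qquad
|\omega_{jk}(z)|\le C\e^{(3na+nr_0)z^-}\ \text{ on }\Omega .
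\]
Let $S_1=3na+(n+1)r_0$. The part of $\Omega$ in the right half-plane is bounded, and the section of
$\Omega$ at $\Re z=-x<0$ has length at most $C\e^{r_0x}$. Hence both $1_{\Omega^c}\omega_{jk}$ and
$1_\Omega\e^{S_1z}\omega_{jk}$ belong to $L^{3/2}(\CC)\cap L^\infty(\CC)$.

Let $\mathcal T$ denote convolution with $1/(\pi z)$. This kernel is the fundamental solution of
$\bar\partial$ and lies in $L^1+L^3$. Therefore
\[
w_{jk}:=\mathcal T(1_{\Omega^c}\omega_{jk})+\e^{-S_1z}\,\mathcal T(1_\Omega\e^{S_1z}\omega_{jk})
\]
is continuous, satisfies $|w_{jk}(z)|\le C\e^{S_1z^-}$, and solves $\bar\partial w_{jk}=\omega_{jk}$
in the sense of distributions. Define
\[
g_j=\varphi_j+\sum_k(w_{jk}-w_{kj})f_k .
\]
By antisymmetry, $\sum_jg_jf_j=1$. Moreover,
\[
\bar\partial g_j=\bar\partial\varphi_j+\varphi_j\,\bar\partial\Big(\sum_k\varphi_kf_k\Big)
-\Big(\sum_k\varphi_kf_k\Big)\bar\partial\varphi_j=0 .
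\]
So $g_j$ is entire, and $|g_j|\le C\rho^n\e^{S_1z^-}$.

Cramer's rule gives entire $(n+d)\times n$ matrices $N_j$ with $MN_j=f_jI$ and
$\|N_j\|\le C\rho^{n-1}$. Let $\hat P$ and $\hat Q$ be the upper and lower blocks of
$\sum_jg_jN_j$. Then \eqref{Bez} holds, because $\rho\le(1+|z|)\e^{r_0z^-}$ and
$S_1+(2n-1)r_0=S$. Finally, $\Delta(\bar z)=\overline{\Delta(z)}$. So we may replace $\hat P(z)$ by
$\frac12\{\hat P(z)+\overline{\hat P(\bar z)}\}$, and likewise $\hat Q$.
\end{proof}

\begin{prp}\label{P2}
If $a>\gamma$ and $T=3na+(5n+4)r_0$, then $\C_T=\C$.
\end{prp}

\begin{proof}
By \eqref{Bez} and the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor2}, $\hat P$ and
$\hat Q$ are the Laplace transforms of real distributions $P$ and $Q$ supported in $[0,S]$. Put
$k=2n+1$. If $g\in C^k(\R;\R^n)$ has compact support, then $\hat g(\mathrm iy)=O(|y|^{-k})$. By
Fourier inversion, $P*g$ and $Q*g$ are then continuous, and the identity in \eqref{Bez} reads
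\begin{equation}\label{PQ}
(P*g)'(t)-L(P*g)_t=g(t)+\si(Q*g)(t),\qquad t\in\R .
\end{equation}

It remains to reduce a merely continuous initial segment $h$ to such a forcing term $g$. Let $x$
solve \eqref{CT} with $u=0$. By induction, $x\in C^{j+1}([jr_0,\infty))$ for every $j\ge0$. Take a
smooth function $\chi$ equal to $0$ on $(-\infty,kr_0]$ and to $1$ on $[(k+1)r_0,\infty)$. Then
$y:=\chi x$ belongs to $C^{k+1}(\R)$. The function $g(t):=y'(t)-Ly_t$ belongs to $C^k(\R)$ and is
supported in $[kr_0,(k+2)r_0]$. Set
\[
\Theta=x-y+P*g,\qquad u=Q*g .
\]
By \eqref{PQ}, the pair $(\Theta,u)$ solves \eqref{CT}. Also $\Theta(t)=0$ for
$t\ge(k+2)r_0+S=T-r_0$. Thus $h\in\C_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{P1} and \ref{P2} give \eqref{TT}.

(1) Let $T>T_*$, so that $\C_T=\C$. The transition probabilities are equivalent by Lemma \ref{L1}.
Take the map $h\mapsto u$ from that lemma. Then
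\[
\kappa:=\int_0^T\big(|u(t)|+K\|\Theta_t\|_\infty\big)^2\d t\le C\|h\|_\infty^2 .
\]
Let $X$ solve \eqref{E1} with $X_0=\xi$. For $\vv\in[-1,1]$ put
\begin{align*}
\Phi^\vv(t)&=\vv u(t)+b(X_t)-b(X_t+\vv\Theta_t),\\
Z^\vv(t)&=\exp\bigg[-\int_0^t\<\Phi^\vv,\d B\>-\frac12\int_0^t|\Phi^\vv|^2\d s\bigg].
\end{align*}
Since $\int_0^T|\Phi^\vv|^2\d t\le\vv^2\kappa$, the process $Z^\vv$ is a martingale, and
\begin{equation}\label{ZZ}
\E Z^\vv(T)^q\le\e^{q(q-1)\vv^2\kappa/2}\quad(q\ge1),\qquad
\E\{Z^\vv(T)\log Z^\vv(T)\}\le\frac{\vv^2\kappa}2 .
\end{equation}
The process $X+\vv\Theta$ starts from $\xi+\vv h$ and solves \eqref{E1} with $B$ replaced by
$B+\int_0^\cdot\Phi^\vv\d s$. The latter is a Brownian motion under $Z^\vv(T)\P$. As $\Theta_T=0$, we
get
\begin{equation}\label{CP}
P_Tf(\xi+\vv h)=\E\{Z^\vv(T)f(X_T)\}.
\end{equation}
With $\vv=1$ this gives $|P_Tf(\xi+h)-P_Tf(\xi)|\le\|f\|_\infty(\e^\kappa-1)^{1/2}$, so $P_T$ is strong
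Feller.

Now let $b$ be G\^ateaux differentiable, and let $\mathscr M$ be the stochastic integral in
\eqref{Bis}. As $\vv\to0$, the quotient $\Phi^\vv(t)/\vv$ converges to
$u(t)-(\nn_{\Theta_t}b)(X_t)$, and it is dominated by $|u(t)|+K\|\Theta_t\|_\infty$. Also
$\sup_{t\le T}\E|Z^\vv(t)-1|^2\to0$ by \eqref{ZZ}. Hence
\[
\frac{Z^\vv(T)-1}\vv=-\int_0^TZ^\vv(t)\big\<\vv^{-1}\Phi^\vv(t),\d B(t)\big\>\longrightarrow\mathscr M
\quad\text{in }L^2(\P).
\]
Together with \eqref{CP}, this proves \eqref{Bis}.

(2) Let $T<T_*$. By Lemma \ref{L1}, $\C_T$ is meagre and singularity holds for every $h\notin\C_T$.
If $\gamma=\infty$, use the meagre subspace $\bigcup_{j\ge1}\C_j$. For $h\notin\C_T$ we also have
$h/j\notin\C_T$ for all $j\ge1$. So there is a measurable set $D$ with
\begin{equation}\label{DD}
P_T(\xi,D)=0,\qquad P_T(\xi+h/j,D)=1\quad(j\ge1).
\end{equation}
Thus $P_T1_D$ is discontinuous at $\xi$.
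\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Extend $u$ and $\Theta$ by zero after time $T$. Then \eqref{Bis}, \eqref{ZZ} and \eqref{CP} hold at
every time $t\ge T$, with the same $\kappa\le C\|h\|_\infty^2$. H\"older's inequality in \eqref{CP},
with $\vv=1$ and $q=p/(p-1)$, gives \eqref{H}. Next we use the entropy inequality
\[
\E(GY)\le\E(G\log G)-\E G\log\E G+\E G\,\log\E\e^Y,\qquad G>0 .
\]
With $G=Z^1(t)$ and $Y=\log f(X_t)$ it gives \eqref{LH}. With $G=f(X_t)$ and $Y=\pm\mathscr M/r$,
for which $\E\e^Y\le\e^{\kappa/(2r^2)}$, it gives
\[
|\nn_hP_tf|\le r\big\{P_t(f\log f)-(P_tf)\log P_tf\big\}+\frac{\kappa}{2r}P_tf,\qquad r>0 .
\]
Optimizing in $r$ proves \eqref{EG}.

Let $t<T_*$, and take $D$ as in \eqref{DD} for the time $t$. Then \eqref{H} and \eqref{LH} fail for
$f=1+N1_D$ with $N$ large. For the same $f$, the derivative $\nn_hP_tf(\xi)$ in \eqref{EG} does not
exist.
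\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
If $\gamma=\infty$, Theorem \ref{T1}(2) excludes convergence to a common limit. Let $\gamma<\infty$,
and fix $T>T_*$ with $c_1\e^{-c_2T}<1$. By \eqref{H} with $p=2$,
\[
P_T(\xi+h,D)^2\le\e^{C\|h\|_\infty^2}P_T(\xi,D)
\]
for all measurable $D$. So, for $\xi,\xi'$ in a sublevel set of $V$, the quantity
$\sup_D|P_T(\xi,D)-P_T(\xi',D)|$ is bounded away from $1$. Harris' theorem (see
\cite[Section 1.1]{HMS}) states that this property and the Lyapunov inequality imply the existence
of a unique invariant probability measure $\mu$ with
$\|P_t(\xi,\cdot)-\mu\|_{\rm TV}\le C(1+V(\xi))\e^{-ct}$ for some $c>0$.
\end{proof}

\begin{rem}
The assertions of Theorem \ref{T1} on equivalence, singularity and the strong Feller property remain
true if $b$ is only Lipschitz on bounded sets and the solution does not explode. Indeed, Lemma
\ref{L1}(1) follows from Girsanov's theorem with stopping. For the strong Feller property, replace
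$b$ by a Lipschitz function that agrees with it on the ball of radius $N$. This changes
$P_T(\xi,\cdot)$ by at most $\pi_N(\xi):=\P^\xi(\sup_{t\le T}\|X_t\|_\infty\ge N)$. The function
$\pi_N$ is upper semicontinuous and tends to $0$ pointwise as $N\to\infty$.
\end{rem}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

The matrix $A$ in Theorem \ref{T4} is real, while $z$ is complex. We therefore need a quantitative
form of the fact that a holomorphic curve in $\CC^2$ meets $\R^2$ in a null set. For a disc $D$, let
$2D$ be the concentric disc of twice the radius.

\begin{lem}\label{L3}
Let $G:2D\to\CC^2$ be holomorphic with $|G|\le m$, and let $0<\vv\le m$. Then the set
\[
\{a\in\R^2:\ |G(z)-a|\le\vv\text{ for some }z\in D\}
\]
has Lebesgue measure at most $cm^{3/2}\vv^{1/2}$, where $c$ is an absolute constant.
\end{lem}

\begin{proof}
We may take $D$ to be the unit disc. Put $\delta=(\vv/m)^{1/2}$, and cover $D$ by at most
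$c\delta^{-2}$ sets $D\cap\{|z-z_0|\le\delta\}$ with $z_0\in D$. On such a set, Cauchy's estimates give
\[
|G(z)-G(z_0)|\le cm\delta,\qquad|G(z)-G(z_0)-(z-z_0)G'(z_0)|\le cm\delta^2=c\vv .
\]
Choose a unit vector $\alpha\in\CC^2$ with $\alpha\cdot G'(z_0)=0$, where the dot is the bilinear
product. After multiplying $\alpha$ by $\mathrm i$ if necessary, $|\Re\alpha|\ge1/\sqrt2$. A real
vector $a$ within distance $\vv$ of such a value $G(z)$ satisfies
\[
|(\Re\alpha)\cdot a-\Re(\alpha\cdot G(z_0))|\le c\vv,\qquad|a-\Re G(z_0)|\le cm\delta .
\]
These vectors form a set of measure at most $c\vv m\delta$. Summing over the cover gives
$c\vv m/\delta=cm^{3/2}\vv^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) For $n=1$ we have $\lambda\ge|\si|$, so let $n\ge2$. An orthogonal change of coordinates preserves
$\gamma$ and the Lebesgue measure of sets of matrices. So we may assume that the last coordinate
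vector lies in $\Ran\si$. It suffices to consider $A$ with entries in $[-R,R]$, for a fixed $R$.

Write $\Delta_A=\Delta-A$, and define $\Omega$ with $\|\eta\|+nR$ in place of $\|\eta\|$. For $k\ge1$
put
\[
\Omega_k=\{z\in\Omega:\ k-1\le z^-\le k\},\qquad E=E_k=\e^{r_0k}.
\]
Then $\Omega_k$ lies in a disc of radius $CE$, and $\|\Delta_A\|+\|\Delta_A'\|\le CE$ within distance
$1$ of $\Omega_k$. In this proof, $c$ denotes constants that depend only on $n$, and $C$ denotes
constants that do not depend on $k$.

Let $m_j(z)$ be the largest modulus of a $j\times j$ minor formed from the first $j$ rows of
$\Delta_A(z)$, with $m_0=1$. We claim that for $0\le j\le n-1$ there is a constant $\beta_j$,
depending only on $n$, such that
\begin{equation}\label{MJ}
\inf_{k\ge1}\ \inf_{z\in\Omega_k}E_k^{\beta_j}m_j(z)>0\qquad\text{for almost every }A .
\end{equation}
This is trivial for $j=0$. Let $1\le j\le n-1$, and fix the first $j-1$ rows of $A$ so that
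\eqref{MJ} holds for $j-1$. Let $a\in[-R,R]^n$ denote the $j$-th row.

By the induction hypothesis and the bound on $\Delta_A'$, we can cover $\Omega_k$ by at most $CE^c$
discs $D$, of radius $C^{-1}E^{-c}$, with the following property. There is a set $J$ of $j-1$
columns, depending on $D$, such that the minor $\mu_J$ formed from the first $j-1$ rows and the
columns in $J$ satisfies $|\mu_J|\ge C^{-1}E^{-c}$ on $2D$. Since $j-1\le n-2$, there are two further
columns $p,q\notin J$. By Schur's formula, the $j\times j$ minors with columns $J\cup\{p\}$ and
$J\cup\{q\}$ are
\[
\pm\mu_J(z)\{G_1(z)-a_p\}\qquad\text{and}\qquad\pm\mu_J(z)\{G_2(z)-a_q\}.
\]
Here $G=(G_1,G_2)$ is holomorphic on $2D$, is bounded by $CE^c$, and depends on $a$ only through
$(a_i)_{i\in J}$. We apply Lemma \ref{L3} to $(a_p,a_q)$, integrate over the other entries of $a$, and
sum over the discs. This gives a constant $c'$, depending only on $n$, such that
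\[
\mathrm{Leb}\big\{a\in[-R,R]^n:\ m_j(z)\le\vv\text{ for some }z\in\Omega_k\big\}\le CE^{c'}\vv^{1/2}
\]
whenever $\vv\le C^{-1}E^{-c'}$. Take $\beta_j=2c'+2$ and $\vv=\tau E_k^{-\beta_j}$ with $\tau$ small.
The sum of these measures over $k\ge1$ is at most $C\tau^{1/2}$. Letting $\tau\to0$ and using Fubini's
theorem, we obtain \eqref{MJ} for $j$.

Fix $A$ for which \eqref{MJ} holds with $j=n-1$, and let $z\in\Omega_k$. Let $H$ be the matrix formed
by the first $n-1$ rows of $\Delta_A(z)$. Its smallest singular value is at least
$m_{n-1}(z)\|H\|^{2-n}\ge C^{-1}E^{-c}$. For a unit vector $v=(v',v_n)$ we have
\[
|v_n|\le C|v^*\si|,\qquad|v'^*H|\le|v^*\Delta_A(z)|+CE|v_n| .
\]
Hence $1\le|v'|+|v_n|\le CE^c(|v^*\Delta_A(z)|+|v^*\si|)$. Together with \eqref{OO}, this proves
$\gamma\le cr_0$.

(2) For an integer $N\ge1$, the set of pairs $(A,k)$ for which \eqref{RR} holds on $\{|z|\le N\}$ is
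open. It is dense by (1). So \eqref{RR} holds on a residual set.

Fix a real unit vector $v$ with $v^*\si=0$. Let $U_N$ be the open set of pairs for which
$|v^*\Delta(-x)|<\e^{-Nx}$ for some real $x>N$. Every pair in $\bigcap_NU_N$ has $\gamma=\infty$, so it
remains to show that $U_N$ is dense. Given $(A,k)$ and a large $x$, let $\phi_x$ be the multiple of
$1_{[r_0-1/x,r_0]}$ with $\int\phi_x(s)\e^{xs}\d s=1$. Add $\phi_x(s)\,vv^*\Delta(-x)$ to $k(s)$. The
new characteristic matrix at $-x$ is $(I-vv^*)\Delta(-x)$, so the new pair lies in $U_N$. The $L^1$
norm of the added term is at most
\[
\e^{1-xr_0}\bigg(x+\|A\|+\int_0^{r_0}\|k(s)\|\e^{xs}\d s\bigg).
\]
This tends to $0$ as $x\to\infty$, by dominated convergence.
\end{proof}

We turn to Theorem \ref{T5}. Since $\Ran\si=\Ran\si\si^*$, there is $\ell\in\R^n$ with
$\si\si^*\ell=e$. Let $X$ solve \eqref{E2} with a bounded, possibly random, initial segment. Put
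$Y=\<\ell,X\>$, so that the covariation of $X$ and $Y$ is $e\,\d t$. For a continuous process $U$ and
$0<s<t$, consider the uniform partitions $(t_i)$ of $[s,t]$, write $\delta_iU=U(t_{i+1})-U(t_i)$, and
set
\[
[U]_s^t=\lim\sum_i\delta_iU\,\delta_iY,
\]
provided that the limit exists in probability. The processes to which we apply this need not be
semimartingales. Let $\partial_e$ denote the derivative in the direction $e$ with respect to the
first argument of a function on $\R^n\times\R^n$.

\begin{lem}\label{L4}
If $U(t)=G(X(t),X(t-r_0))$ with $G$ smooth, then
\[
[U]_s^t=\int_s^t(\partial_eG)(X(r),X(r-r_0))\,\d r .
\]
If $U(t)=LX_t$, then $[U]_s^t=(t-s)\,\eta(\{0\})e$.
\end{lem}

\begin{proof}
Suppose that $a_i$ is $\F_{t_i}$-measurable and that $\max_i|a_i|\to0$ almost surely. Then
\begin{equation}\label{AA}
\sum_ia_i\,\delta_iY\to0\quad\text{in probability}.
\end{equation}
Indeed, the finite variation part and the quadratic variation of the martingale part both tend to
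zero.

In the first case, let
\[
a_i=G(X(t_i),X(t_{i+1}-r_0))-G(X(t_i),X(t_i-r_0)).
\]
Once the mesh is smaller than $r_0$, \eqref{AA} applies to these $a_i$. Moreover,
\[
\delta_iU=a_i+\big\<(\nn_xG)(X(t_i),X(t_i-r_0))+o(1),\delta_iX\big\>
\]
uniformly in $i$. The first formula follows.

In the second case, take $0<\vv<\min\{s,r_0\}$ and split $\eta$ over $\{0\}$, $(0,\vv)$ and
$[\vv,r_0]$. The first part gives the stated limit, and the last part gives $0$ by \eqref{AA}. For
$\theta\in[0,\vv)$ we have $\E\sum_i|X(t_{i+1}-\theta)-X(t_i-\theta)|^2\le C$, uniformly in $\theta$ and
in the partition. By the Cauchy--Schwarz inequality, the middle part contributes at most
$C|\eta|((0,\vv))$ in $L^1(\P)$. Now let $\vv\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Choose $\tilde w\perp\Ran\si$ with $\<\tilde w,w\>=1$. Put $G=\<\tilde w,F_p\>$ and
\[
J_p(x,y)=\big(\partial_e^jG(x,y)\big)_{1\le j\le4n}\in\R^{4n}.
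\]
We first show that, for almost every $p$,
\begin{equation}\label{II}
y\mapsto J_p(x,y)\ \text{ is injective for every }x\in\R^n .
\end{equation}
The space $\mathscr P$ is the solution space of a linear differential equation of order $4n$, and
differentiation is a bijection of $\mathscr P$. So for every $s\in\R$ the map
$q\mapsto(q'(s),\dots,q^{(4n)}(s))$ is a bijection from $\mathscr P$ to $\R^{4n}$. If $y\ne y'$, then
$\tanh y_i\ne\tanh y_i'$ for some $i$. Hence the affine map $p\mapsto J_p(x,y)-J_p(x,y')$ is onto.
It follows that
\[
\big\{(x,y,y',p):\ y\ne y',\ J_p(x,y)=J_p(x,y')\big\}
\]
is a smooth manifold of dimension $3n+\dim\mathscr P^n-4n<\dim\mathscr P^n$. Its projection to
$\mathscr P^n$ is therefore a null set, which proves \eqref{II}.

Fix such a $p$, a time $T>0$ and two segments $\xi\ne\xi'$. Let $X_0$ be independent of $B$ and equal
to $\xi$ or $\xi'$ with probability $\frac12$ each. Let $\mathscr G$ be the completion of the
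$\si$-field generated by $X_T$. It suffices to show that $X_0$ is $\mathscr G$-measurable.

Suppose that $X|_{[s,T]}$ is $\mathscr G$-measurable for some $s\le T-r_0$. This is true for
$s=T-r_0$. Since $\tilde w^*\si=0$, the path $\<\tilde w,X\>$ is continuously differentiable on
$(0,\infty)$, with derivative
\[
U(t)=\<\tilde w,LX_t\>+G(X(t),X(t-r_0)).
\]
So $U$ and $Y$ are $\mathscr G$-measurable on $(s^+,T)$. By Lemma \ref{L4} and continuity, so is
$(\partial_eG)(X(t),X(t-r_0))$. Repeated use of the lemma shows that $J_p(X(t),X(t-r_0))$ is
$\mathscr G$-measurable for $t\in(s^+,T)$. By \eqref{II}, the continuous map
$(x,y)\mapsto(x,J_p(x,y))$ is injective, so it has a Borel left inverse. Hence $X(t-r_0)$ is
$\mathscr G$-measurable for these $t$. We conclude that $X|_{[s^+-r_0,T]}$ is $\mathscr G$-measurable.
After finitely many repetitions we reach $X|_{[-r_0,T]}$, which contains $X_0$.
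\end{proof}

\section{Point Delays and Examples}

For point delays the criterion can be checked algebraically. Results of this type go back to
\cite{Col,OP}. We include a short proof, which does not need the delays to be commensurate.

\begin{thm}\label{T6}
If $\eta$ is supported on a finite set, then $\gamma<\infty$ if and only if \eqref{RR} holds.
\end{thm}

\begin{proof}
The necessity of \eqref{RR} is clear, so assume \eqref{RR}. Let $\Gamma\subset\R$ be the additive
group generated by the delays, and let $\mathscr A$ be the complex linear span of the functions
$\e^{-\theta z}$, $\theta\in\Gamma$. The group $\Gamma$ is free of finite rank, and the functions
$z^j\e^{\zeta z}$ ($j\ge0$, $\zeta\in\CC$) are linearly independent. So $\mathscr A$ is a ring of
Laurent polynomials, and $\mathscr A[z]$ is a unique factorization domain. It contains the minors
$f_j$.

The minor $f_1=\det\Delta$ is monic in $z$. Hence each irreducible factor $\pi$ of $f_1$ has positive
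degree in $z$. Such a factor has a zero: otherwise Hadamard's theorem would give
$\pi=c\,\e^{\zeta z}$, contrary to linear independence. By \eqref{RR}, $\pi$ cannot divide all the
$f_j$. There are only finitely many such factors, so some complex linear combination $g$ of the $f_j$
is coprime to $f_1$. Taking the resultant in $z$, we find $\alpha,\beta\in\mathscr A[z]$ with
\[
r:=\alpha f_1+\beta g\in\mathscr A\setminus\{0\}.
\]
As $\Re z\to-\infty$, the term of $r$ with the largest $\theta$ dominates the others. So there is $C$
such that $|r(z)|\ge C^{-1}\e^{-Cz^-}$ for $\Re z\le-C$. On $\Omega$ we have
$|\alpha|+|\beta|\le C\e^{Cz^-}$. By \eqref{FF} it follows, with a larger $C$, that
$\lambda(z)\ge C^{-1}\e^{-Cz^-}$ on $\Omega\cap\{\Re z\le-C\}$. The rest of $\Omega$ is bounded, and
$\lambda$ is continuous and positive. Together with \eqref{OO}, this gives $\gamma<\infty$.
\end{proof}

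Both of our examples are planar, with $r_0=1$. Given a continuous solution $\psi:[-1,\infty)\to\R$ of
$\psi'(t)=-\psi(t-1)$, $t>0$, consider
\begin{equation}\label{EX}
\begin{cases}
\d X(t)=\Big\{-X(t-1)+\psi(0)Y(t)-\displaystyle\int_0^1\psi(s-1)Y(t-s)\,\d s\Big\}\d t,\\[2mm]
\d Y(t)=-Y(t)\,\d t+\d B(t).
\end{cases}
\end{equation}
The rows of $\Delta$ are $(f,-g)$ and $(0,z+1)$, where
\[
f(z)=z+\e^{-z},\qquad g(z)=\psi(0)-\int_0^1\psi(s-1)\e^{-zs}\d s .
\]
By Hadamard's theorem, $f$ has infinitely many zeros $z_j$. They satisfy $|z_j|=\e^{-\Re z_j}$ and
$f'(z_j)=1+z_j\ne0$. They all have negative real part: if $\Re z_j\ge0$, then $|z_j|\le1$, and so
$\Re z_j=-\Re\e^{-z_j}<0$. Hence the noise-free system is exponentially stable. In particular,
\eqref{EX} has a unique invariant probability measure, and converges to it exponentially fast in
Wasserstein distance.

\begin{exa}\label{X1}
Let $\psi(t)=\sum_j\e^{-|z_j|}\e^{z_jt}$, which is real and smooth on $[-1,\infty)$. For the single
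function $\e^{z_jt}$, a direct computation gives $g(z)=f(z)/(z-z_j)$. Hence for our $\psi$,
\[
g(z_j)=(1+z_j)\e^{-|z_j|}\ne0 .
\]
So $f$ and $g$ have no common zero, and \eqref{RR} holds. However, $\lambda(z_j)\le|g(z_j)|$ and
$z_j^-=\log|z_j|$, so $\gamma=\infty$. Thus the system is stable, its kernel is smooth, and every mode
is controllable. Yet it is not null controllable in any finite time, and $P_T$ is not strong Feller
for any $T$.
\end{exa}

\begin{exa}\label{X2}
Let $x_0$ be the fundamental solution of $x'(t)=-x(t-1)$, so that $x_0=0$ on $(-\infty,0)$ and
$x_0(0)=1$. For a real number $\alpha\ge1$, take $\psi(t)=x_0(\alpha+t)$. We show that
\[
T_*=\alpha+3 .
\]
Write $\Theta=(x,y)$ and $h=(h_1,h_2)$ in \eqref{CT}. Choosing $u$ amounts to choosing an arbitrary
$H^1$ function $y$ with $y(0)=h_2(0)$. Adding to $y$ a function $\tilde y$ that vanishes on
$(-\infty,0]$ changes $x(t)$ by
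\begin{equation}\label{XY}
\int_0^t\psi(t-s)\tilde y(s)\,\d s .
\end{equation}

For the upper bound, fix $\vv>0$. First let $y$ be smooth on $[0,\infty)$ and zero after time $\vv$,
and call the resulting first component $\bar x$. Then $\bar x\in C^2([1,\infty))$, and
$\bar x'(t)=-\bar x(t-1)$ for $t\ge1+\vv$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[1+\vv,\infty)$. The function
\[
\phi=(\chi\bar x)'+(\chi\bar x)(\cdot-1)
\]
is $C^1$, is supported in $[1,2+\vv]$, and satisfies $x_0*\phi=\chi\bar x$. Take
$\tilde y=-\phi(\cdot-\alpha)$. For $t\ge\alpha+2+\vv$, the change \eqref{XY} equals
$-(x_0*\phi)(t)=-\bar x(t)$. So both components vanish from that time on, and
$T_*\le\alpha+3+\vv$.

For the lower bound, let $h_2=0$ and let $h_1$ be nowhere differentiable. Suppose that $\Theta_T=0$
with $S:=T-1<\alpha+2$, and extend $\Theta$ by zero. Then $y\in H^1(\R)$ is supported in $[0,S]$. Let
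$\bar x$ solve $\bar x'(t)=-\bar x(t-1)$ with initial segment $h_1$, and put $\zeta=x_0*y$. By
\eqref{XY},
\[
\bar x(t)=-\zeta(t+\alpha),\qquad t\ge S .
\]
Since $\zeta'=-\zeta(\cdot-1)+y$, we have $\zeta\in H^2_{\rm loc}(\R)$, and by induction
$\zeta\in H^{k+2}_{\rm loc}(S+k-1,\infty)$ for all $k\ge1$. Take an integer $k>S$. Because
$k+1+\alpha>S+k-1$, the function $\bar x$ is of class $H^{k+2}$ near $t=k+1$. But on $(k,k+1)$ we have
$\bar x^{(k+1)}(t)=\pm h_1(t-k-1)$, which is nowhere differentiable. This contradiction shows that
$T_*\ge\alpha+3$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{ABGT} F. Ammar Khodja, A. Benabdallah, M. Gonz\'alez-Burgos, L. de Teresa,
\emph{Quantitative Fattorini--Hautus test and minimal null control time for parabolic problems},
J. Math. Pures Appl. 122 (2019), 198--234.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel
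estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006), 223--233.

\bibitem{BWY} J. Bao, F.-Y. Wang, C. Yuan, \emph{Derivative formula and Harnack inequality for
degenerate functional SDEs}, Stoch. Dyn. 13 (2013), 1250013.

\bibitem{BWY19} J. Bao, F.-Y. Wang, C. Yuan, \emph{Asymptotic log-Harnack inequality and
applications for stochastic systems of infinite memory}, Stochastic Process. Appl. 129 (2019),
4576--4596.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{Col} F. Colonius, \emph{On approximate and exact null controllability of delay systems},
Systems Control Lett. 5 (1984), 209--211.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems},
Cambridge University Press, 1996.

\bibitem{ES} A. Es-Sarhir, M.-K. von Renesse, M. Scheutzow, \emph{Harnack inequality for functional
SDEs with bounded memory}, Electron. Commun. Probab. 14 (2009), 560--565.

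\bibitem{GW} A. Guillin, F.-Y. Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula,
gradient estimate and Harnack inequality}, J. Differential Equations 253 (2012), 20--40.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, \emph{Asymptotic coupling and a general form
of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields
149 (2011), 223--259.

\bibitem{Hor} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer.
Math. Soc. 73 (1967), 943--949.

\bibitem{Hor2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{KS} A. Kulik, M. Scheutzow, \emph{Well-posedness, stability and sensitivities for
stochastic delay equations: a generalized coupling approach}, Ann. Probab. 48 (2020), 3041--3076.

\bibitem{OP} A. W. Olbrot, L. Pandolfi, \emph{Null controllability of a class of functional
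differential systems}, Internat. J. Control 47 (1988), 193--208.

\bibitem{ORW} S.-X. Ouyang, M. R\"ockner, F.-Y. Wang, \emph{Harnack inequalities and applications
for Ornstein--Uhlenbeck semigroups with jump}, Potential Anal. 36 (2012), 301--315.

\bibitem{RSB} R. Rabah, G. Sklyar, P. Barkhayev, \emph{Exact null controllability, complete
stabilizability and continuous final observability of neutral type systems}, Int. J. Appl. Math.
Comput. Sci. 27 (2017), 489--499.

\bibitem{S05} M. Scheutzow, \emph{Exponential growth rates for stochastic delay differential
equations}, Stoch. Dyn. 5 (2005), 163--174.

\bibitem{VZ} P. Vettori, S. Zampieri, \emph{Controllability of systems described by convolutional or
delay-differential equations}, SIAM J. Control Optim. 39 (2000), 728--756.

\bibitem{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian
manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.

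\bibitem{WZ} F.-Y. Wang, X. Zhang, \emph{Derivative formula and applications for degenerate
diffusion semigroups}, J. Math. Pures Appl. 99 (2013), 726--740.

\bibitem{Y} Y. Yamamoto, \emph{Reachability of a class of infinite-dimensional linear systems: an
external approach with applications to general neutral systems}, SIAM J. Control Optim. 27 (1989),
217--234.

\end{thebibliography}
\end{document}
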